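\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pmatch}[1]{\operatorname{pm}(#1)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Capa}{\operatorname{cap}}

\title{Sharper bounds on the dimer constant of $\mathbb{Z}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that every upper bound on the dimer constant of the cubic lattice given by the diagonal transfer matrices of He (2026), the method behind the current record $0.452010$, can be lowered by an explicit positive amount.
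  The amount is very small, $10^{-20}$ for $5\times5$ layers, and does not change the published digits.
  It comes from counting, with the help of stable polynomials, cycles that are discarded in Csikv\'ari's $2$-lift inequality.
  We also raise the lower bound from $0.441075$, due to Csikv\'ari (2016), to $0.44725$, which more than halves the rigorous interval.
  For this, we show by reflection positivity that Nagle's series attains its largest real part on the unit disc at the close-packed point, and we insert the published Mayer coefficients.
\end{abstract}

\section{Introduction}

Consider $\Z^3$ as a graph with nearest-neighbor edges, and write $f(a_1,a_2,a_3)$ for the number of perfect matchings of an $a_1\times a_2\times a_3$ box.
By a theorem of Hammersley~\cite{hammersley}, the \textbf{dimer constant}
\begin{equation}
  \ell_3:=\lim_{\substack{a_1,a_2,a_3\to\infty\\a_1a_2a_3\text{ even}}}\frac{\log f(a_1,a_2,a_3)}{a_1a_2a_3}
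\end{equation}
is well defined.

Its value is unknown.
Non-rigorous estimates include $0.446$ by Nagle~\cite{nagle} in 1966, $0.44988452$ by Vanderstraeten--Vanhecke--Verstraete~\cite{vvv} in 2018, and $0.44715$ by Otsuka--Akutsu~\cite{otsuka} in 2022.
Rigorous upper bounds have come from transfer matrices.
Following Ciucu~\cite{ciucu}, Lundow~\cite{lundow} reached $0.457547$ in 2001.
In July 2026, He~\cite{he} introduced matrices $T_{m,n}$ acting on diagonal $m\times n$ layers, proved that
\begin{equation}
  \label{eqn: He}
  \ell_3\le u_{m,n}:=\frac1{mn}\log\rho(T_{m,n})\qquad(m,n\ge2),
\end{equation}
where $\rho$ is the spectral radius, and computed $u_{5,5}\le0.452130$.
In October 2026, Huang et al.~\cite[Appendix~A.4]{epi} extended this computation and obtained $0.452010$, the best upper bound we know of.
In the other direction, Schrijver's theorem~\cite{schrijver} gives
\begin{equation}
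  \ell_3\ge\beta:=\frac12\log\frac{5^5}{6^4}=0.4400758\ldots,
\end{equation}
and Csikv\'ari~\cite{csikvari16} improved this to $\beta+0.001$.
An unverified refinement to $\beta+0.002775$ is mentioned in~\cite{he}.

We prove two results.

\begin{theorem}
  \label{thm: upper}
  For all $m,n\ge2$, $\ell_3\le u_{m,n}-e^{-5mn}$. Moreover, $\ell_3\le u_{5,5}-10^{-20}$.
\end{theorem}

\begin{theorem}
  \label{thm: lower}
  $\ell_3\ge0.44725$.
\end{theorem}

Theorem~\ref{thm: upper} strictly improves any bound obtained by estimating some $\rho(T_{m,n})$ from above, even if the spectral radius is evaluated exactly.
This covers the bound of~\cite{he} and, as it is described there, that of~\cite{epi}.
The latter description does not name the layer dimensions, which is one reason to treat all $m,n$.
We stress that the gain is numerically negligible: to six decimal places, the best upper bound is still $0.452010$.
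The numerical progress lies in Theorem~\ref{thm: lower}, which shortens the rigorous interval from about $0.0109$ to about $0.0048$ and excludes the estimates of~\cite{nagle} and~\cite{otsuka}.

The proof of~\eqref{eqn: He} rests on Csikv\'ari's inequality~\cite{csikvari17} for $2$-lifts, which discards the pairs of matchings whose union has a cycle winding an odd number of times around the torus.
To improve it, one must show that such cycles occur at a positive rate, without knowing the Perron vector or the spectral gap of the transfer matrix.
We do so by cutting the torus into long slabs and short windows.
Negative association bounds the weight of a slab in terms of $\ell_3$ itself, and an inequality of Anari--Oveis Gharan~\cite{aog} joins the slabs to windows containing a prescribed cycle.

For the lower bound, we use the expansion of the monomer-dimer free energy about its value on the $6$-regular tree, which goes back to Nagle~\cite{nagle}; see also the loop series of Chertkov--Chernyak~\cite{cc}.
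Ab\'ert--Csikv\'ari--Hubai~\cite{ach} derived rigorous bounds at finite activity from finitely many Mayer coefficients.
We obtain a bound at close packing by combining the same data with reflection positivity~\cite{fils}, which has been applied to dimers by Salmhofer--Seiler~\cite{ss} and Taggi~\cite{taggi}, among others.

\section{A family of upper bounds}
\label{sec: upper}

Let $m,n\ge2$ and $V_{m,n}:=\Z/m\Z\times\Z/n\Z$.
For even $l\ge4$, let $\T_{m,n,l}$ be the graph on $V_{m,n}\times\Z/l\Z$ in which $(\mathbf u,h)$ is joined to $(\mathbf u+\mathbf d,h+1)$ for $\mathbf d\in\{(0,0),(1,0),(0,1)\}$.
It is a simple bipartite quotient of $\Z^3$.
The vertices with a given $h$ form a \textbf{layer}, and those in a layer with a given second coordinate form a \textbf{row}.
For $U,V\subseteq V_{m,n}$, the $(U,V)$ entry of $T_{m,n}$ is the number of ways to match $U$ in one layer perfectly with $V_{m,n}\setminus V$ in the next.
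Writing $\pmatch{\cdot}$ for the number of perfect matchings, we have~\cite[Lemma~2.2]{he}
\begin{equation}
  \label{eqn: trace}
  \pmatch{\T_{m,n,l}}=\tr(T_{m,n}^l)\le2^{mn}\rho(T_{m,n})^l.
\end{equation}

A \textbf{profile} is a collection of numbers $a_{h,r},b_{h,r}\ge0$, indexed by $0\le h\le3$ and $r\in\Z/n\Z$, such that $O_{h,r}:=a_{h,r}+b_{h,r}$ and $I_{h+1,r}:=a_{h,r-1}+b_{h,r}$ satisfy
\begin{equation}
  \label{eqn: profile}
  O_{0,r}=I_{4,r}=\frac12,\qquad
  I_{h,r}+O_{h,r}=
  \begin{cases}
    0&\text{if }h\in\{1,2\}\text{ and }r=0\\
    1&\text{for all other }(h,r)\text{ with }1\le h\le3.
  \end{cases}
\end{equation}
It describes a fractional matching on five consecutive layers.
An edge going up from row $r$ of layer $h$ has weight $a_{h,r}$ if it changes row and weight $b_{h,r}/2$ otherwise.
The \textbf{entropy} of the profile is
\begin{equation}
  \sigma:=\sum_{h,r}\big(\varphi(a_{h,r})+2\varphi(b_{h,r}/2)\big),
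  \qquad\varphi(x):=-x\log x+(1-x)\log(1-x),
\end{equation}
with the conventions $0\log0=0$ and $0^0=1$.

\begin{theorem}
  \label{thm: upper family}
  For all $m,n\ge2$ and every profile of entropy $\sigma$,
  \begin{equation}
    \ell_3\le u_{m,n}-\frac{\log(1+\theta)}{12mn},
    \qquad\text{where }\theta:=2n\cdot2^{-mn}e^{2m\sigma-8mn\ell_3}.
  \end{equation}
\end{theorem}

We begin the proof by retaining the terms dropped in the $2$-lift inequality~\cite[Lemma~4.2]{csikvari17}.
Let $\pi:H\to G$ be a \textbf{$2$-lift}, that is, a $2$-to-$1$ map on vertices which is bijective on neighborhoods.
Call a cycle of $G$ \textbf{winding} if its preimage is a single cycle.

\begin{lemma}
  \label{lem: lift}
  If $G$ is finite, simple and bipartite, then
  \begin{equation}
    \pmatch{G}^2=\sum_{\cC}2^{|\cC|}\pmatch{H-\pi^{-1}(\cC)},
  \end{equation}
  where $\cC$ runs over the sets of vertex-disjoint winding cycles, and $H-\pi^{-1}(\cC)$ is obtained by deleting all vertices above these cycles.
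\end{lemma}

\begin{proof}
  Let $U$ run over the spanning collections of vertex-disjoint cycles and doubled edges of $G$, and let $c(U)$ be the number of cycles in $U$.
  Superposing two perfect matchings gives $\pmatch{G}^2=\sum_U2^{c(U)}$.

  A perfect matching of $H$ also projects to such a $U$.
  A doubled edge has one preimage.
  A non-winding cycle has two, because its two copies in $H$ must be matched in opposite ways.
  A winding cycle has none: since its length is even, each perfect matching of the lifted cycle uses both lifts of alternate edges.
  Hence $\pmatch{H}$ is the sum of $2^{c(U)}$ over those $U$ without winding cycles.
  Now group all $U$ by their set $\cC$ of winding cycles, and apply the last statement to $G-\cC$.
\end{proof}

Next, we recall the facts we need about stable polynomials.
A real polynomial is \textbf{stable} if it has no zero with all variables in the open upper half-plane.
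Products, partial derivatives and real specializations of stable polynomials are stable or zero.
If a random set $X$ has a stable generating polynomial, then it is negatively associated~\cite[Theorem~4.9]{bbl}, so that, for every set $S$,
\begin{equation}
  \label{eqn: NA}
  \mathbb P(S\subseteq X)\le\prod_{i\in S}\mathbb P(i\in X),\qquad
  \mathbb P(S\cap X=\varnothing)\le\prod_{i\in S}\mathbb P(i\notin X).
\end{equation}
For a polynomial $p$ with nonnegative coefficients, put $\Capa_\alpha(p):=\inf_{z>0}p(z)/\prod_iz_i^{\alpha_i}$.

\begin{theorem}[{Anari--Oveis Gharan,~\cite[Theorem~1.1]{aog}}]
  \label{thm: AOG}
  Let $p=\sum_Sp_Sz^S$ and $q=\sum_Sq_Sz^S$ be multiaffine stable polynomials in $k$ variables with nonnegative coefficients. For all $\alpha\in[0,1]^k$,
  \begin{equation}
    \sum_Sp_Sq_S\ge\Capa_\alpha(p)\Capa_\alpha(q)\prod_i\alpha_i^{\alpha_i}(1-\alpha_i)^{1-\alpha_i}.
  \end{equation}
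\end{theorem}

From now on, $H:=\T_{2m,n,l}$, which is a $2$-lift of $G:=\T_{m,n,l}$, and $N:=2mn$ is the size of a layer of $H$.
For even $L\ge2$, a \textbf{slab} of length $L$ consists of layers $0,\dots,L$ of $H$ with the edges between consecutive ones.
Its boundary is the union of layers $0$ and $L$.
Define
\begin{equation}
  p_L(z):=\sum_M\ \prod_{\substack{v\text{ in the boundary}\\v\text{ covered by }M}}z_v,
\end{equation}
where $M$ runs over the matchings of the slab that cover every non-boundary vertex.

\begin{lemma}
  \label{lem: slab}
  The polynomial $p_L$ is multiaffine and stable, and
  \begin{equation}
    \Capa_{(1/2,\dots,1/2)}(p_L)\ge2^{N/2}e^{NL\ell_3}.
  \end{equation}
\end{lemma}

\begin{proof}
  Start with the stable polynomial $\prod_w\sum_{v\sim w}x_v$, where $w$ runs over the odd layers.
  For each vertex $v$ of an even layer, apply $\partial_{x_v}$ if $v$ is not in the boundary, apply $1+z_v\partial_{x_v}$ if it is, and then set $x_v=0$.
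  The result is $p_L$, which is nonzero.
  The second operator preserves stability because, for stable $g$ and arguments in the upper half-plane, $\operatorname{Im}(\partial_{x_v}g/g)\le0<\operatorname{Im}(-1/z_v)$.
  Thus $p_L$ is stable.

  Choose $M$ uniformly at random.
  A count of even and odd layers shows that $M$ covers exactly $N$ of the $2N$ boundary vertices.
  The translations of $V_{2m,n}$ and the automorphism $(\mathbf u,h)\mapsto(-\mathbf u,L-h)$ generate a group acting transitively on the boundary, so each boundary vertex is covered with probability $1/2$.
  By Jensen's inequality, $p_L(z)\ge p_L(\mathbf1)\prod_vz_v^{1/2}$, so the capacity is at least $p_L(\mathbf1)$.

  Let $X$ be the set of covered vertices in layer $L$.
  Its generating polynomial is a specialization of $p_L/p_L(\mathbf 1)$ and is therefore stable.
  Applying the first inequality in~\eqref{eqn: NA} to $S$ and the second to its complement gives
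  \begin{equation}
    \mathbb P(X=S)\le2^{-\max(|S|,N-|S|)}\le2^{-N/2}.
  \end{equation}
  The numbers $p_L(\mathbf1)\,\mathbb P(X=S)$ are exactly the column sums of $T_{2m,n}^L$, and the spectral radius of a nonnegative matrix is at most its largest column sum.
  Using~\eqref{eqn: He} for $(2m,n)$, we conclude that
  \[
    e^{NL\ell_3}\le\rho(T_{2m,n})^L\le2^{-N/2}p_L(\mathbf1).\qedhere
  \]
\end{proof}

Take $l=6K$.
For $j\in\Z/K\Z$ and $r\in\Z/n\Z$, row $r$ of layers $6j+1$ and $6j+2$ of $G$ spans a zigzag cycle $C_{j,r}$ of length $2m$.
Its preimage is the corresponding zigzag of length $4m$ in $H$, so it is winding.

\begin{lemma}
  \label{lem: windows}
  Let $J\subseteq\Z/K\Z$ be nonempty, and let $\cC=\{C_{j,r_j}\mid j\in J\}$ for any choice of rows $r_j$. Then
  \begin{equation}
    \pmatch{H-\pi^{-1}(\cC)}\ge e^{Nl\ell_3}\Big(\frac{\theta}{2n}\Big)^{|J|}.
  \end{equation}
\end{lemma}

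\begin{proof}
  For $j\in J$, call the part of $H-\pi^{-1}(\cC)$ in layers $6j,\dots,6j+4$ a \textbf{window}.
  Between the windows lie $|J|$ slabs, whose lengths are even, at least $2$, and sum to $l-4|J|$.
  Introduce a variable for each edge of a window.
  Introduce also a \textbf{link} variable for each of the $2N$ vertices in the two outer layers of a window, to record that the vertex is matched inside the adjacent slab.
  For a window vertex $v$, let $\lambda_v$ be the sum of the variables of its window edges and of its link, if it has one.
  Set
  \begin{equation}
    p:=\prod_{\text{slabs}}p_L\prod_{v\text{ in an odd layer}}\lambda_v,
    \qquad
    q:=\prod_{v\text{ in an even layer}}\lambda_v,
  \end{equation}
  where $v$ runs over window vertices and each $p_L$ is written in the link variables.
  Every variable occurs in exactly one factor of $p$ and one factor of $q$.
  Hence $p$ and $q$ are multiaffine and stable, their capacities factorize, and $\sum_Sp_Sq_S=\pmatch{H-\pi^{-1}(\cC)}$.

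  Let $\alpha$ equal $1/2$ on the links.
  On the edges of window $j$, let it be given by the profile with its rows shifted by $r_j$.
  By~\eqref{eqn: profile}, the deleted edges carry no weight, and $\alpha$ sums to $1$ over the variables of each $\lambda_v$.
  The weighted AM--GM inequality then gives $\Capa_\alpha(\lambda_v)\ge\prod_i\alpha_i^{-\alpha_i}$, with the product taken over those variables.

  We now collect the factors in Theorem~\ref{thm: AOG}.
  An edge occurs in two of the $\lambda_v$, so it contributes $\alpha^{-2\alpha}\alpha^\alpha(1-\alpha)^{1-\alpha}=e^{\varphi(\alpha)}$.
  Since a row of $H$ has $2m$ vertices, the edges of one window contribute $e^{2m\sigma}$ in total.
  A link occurs in one $\lambda_v$ and contributes $2^{1/2}\cdot2^{-1}$, which gives $2^{-N}$ per window.
  By Lemma~\ref{lem: slab}, the slabs contribute at least $2^{N|J|/2}e^{N(l-4|J|)\ell_3}$.
  The product is
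  \[
    e^{Nl\ell_3}\big(2^{-N/2}e^{2m\sigma-4N\ell_3}\big)^{|J|},
  \]
  which is the stated bound because $N=2mn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: upper family}]
  Restricting the sum in Lemma~\ref{lem: lift} to the sets $\cC$ of Lemma~\ref{lem: windows}, we obtain
  \begin{align*}
    4^{mn}\rho(T_{m,n})^{2l}
    &\ge\pmatch{G}^2&&\text{by~\eqref{eqn: trace}}\\
    &\ge\sum_{J\ne\varnothing}(2n)^{|J|}e^{Nl\ell_3}\Big(\frac{\theta}{2n}\Big)^{|J|}&&\text{by Lemmas~\ref{lem: lift} and~\ref{lem: windows}}\\
    &=e^{Nl\ell_3}\big((1+\theta)^{l/6}-1\big).
  \end{align*}
  Take logarithms, divide by $Nl=2mnl$, and let $l\to\infty$.
\end{proof}

\section{A family of lower bounds}
\label{sec: lower}

For even $s\ge4$, let $\B_s$ be the cubic torus $(\Z/s\Z)^3$, and let $m_k$ be its number of matchings with $k$ edges.
By the Heilmann--Lieb theorem~\cite{hl},
\begin{equation}
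  \label{eqn: HL}
  M_s(z):=\sum_km_kz^k=\prod_{i=1}^{s^3/2}(1+\xi_iz)\qquad\text{with }0\le\xi_i\le20.
\end{equation}
The average of $\xi_i^j$ counts closed walks of length $2j$ at the root of the tree of self-avoiding walks~\cite[Section~2]{ach}.
Hence, for each $j\ge1$, the coefficient of $z^j$ in $s^{-3}\log M_s(z)$ is independent of $s$ once $s$ is large.
Write it as $d_j/j$; the $d_j$ are the \textbf{Mayer coefficients} of the dimer density per site.
Define
\begin{equation}
  \label{eqn: nu}
  \nu_k:=2(-1)^{k-1}-5^k+\sum_{j=1}^k\frac kj\binom{k+j-1}{2j-1}5^{k-j}d_j.
\end{equation}

\begin{theorem}
  \label{thm: lower family}
  Let $(v_1,\dots,v_K)$ be a nonzero real vector and $R_k:=\sum_{i=1}^{K-k}v_iv_{i+k}$. Then
  \begin{equation}
    \ell_3\ge\beta+\sum_{k=1}^{K-1}\frac{R_k}{R_0}\,\frac{\nu_k}{k5^k}.
  \end{equation}
\end{theorem}

The proof uses the following deformation of $\pmatch{\B_s}$.
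Orient each edge in the positive coordinate direction and assign to it a complex matrix $Q_e$ with rows and columns indexed by $\{0,1\}$.
Let every vertex choose one of its six edges, and let $c_e^-,c_e^+\in\{0,1\}$ indicate whether $e$ is chosen by its tail and by its head.
Summing over all choices $c$, put
\begin{equation}
  Z(Q):=\sum_c\prod_eQ_e(c_e^-,c_e^+).
\end{equation}
If every $Q_e$ is the identity, then $Z(Q)=\pmatch{\B_s}$.

\begin{proposition}
  \label{prop: RP}
  If every $Q_e$ has operator norm at most $1$, then $|Z(Q)|\le\pmatch{\B_s}$.
\end{proposition}

\begin{proof}
  For $0\le j\le3$, let $W_j$ be the supremum of $|Z(Q)|$ over the assignments of contractions that equal the identity on all edges in directions $1,\dots,j$.
  As $W_3=\pmatch{\B_s}$, it is enough to prove $W_{j-1}\le W_j$.

  Fix an assignment allowed in $W_{j-1}$ and slice the torus into the planes $x_j=h$.
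  Let $X_h(S,S')$ be the sum of the products of in-plane edge weights over those choices in plane $h$ for which $S$ is the set of vertices choosing their downward edge and $S'$ is the set choosing their upward edge.
  Exchanging upward and downward choices does not affect these weights, so $X_h$ is symmetric and $X_h^*=\overline{X_h}$.
  Let $U_h$ be the tensor product of the $Q_e$ between planes $h$ and $h+1$, which is a contraction.
  H\"older's inequality for the Schatten norm $\|\cdot\|_s$ gives
  \begin{equation}
    |Z(Q)|=\Big|\tr\prod_{h=0}^{s-1}X_hU_h\Big|
    \le\prod_{h=0}^{s-1}\|X_h\|_s
    \le\max_h\tr\big((X_h\overline{X_h})^{s/2}\big).
  \end{equation}
  The last trace is the value of $Z$ when direction $j$ carries the identity and the planes carry, alternately, the matrices of plane $h$ and their complex conjugates.
  That assignment is allowed in $W_j$.
\end{proof}

For $y$ near $0$, define
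\begin{equation}
  \label{eqn: Delta}
  \Delta_s(y):=2\log\Big(1+\frac y5\Big)+\log(1-y)+\frac1{s^3}\log M_s\Big(\frac{y}{5(1-y)^2}\Big).
\end{equation}
This is Nagle's series, with the close-packed point at $y=1$.

\begin{lemma}
  \label{lem: disc}
  The function $\Delta_s$ extends analytically to $|y|<1$, and there
  \begin{equation}
    \beta+\operatorname{Re}\Delta_s(y)\le s^{-3}\log\pmatch{\B_s}.
  \end{equation}
\end{lemma}

\begin{proof}
  By~\eqref{eqn: HL}, we can write $2-\xi_i/5=2\cos t_i$ with $t_i$ real. Then
  \begin{equation}
    \label{eqn: product}
    e^{s^3\Delta_s(y)}=\Big(1+\frac y5\Big)^{2s^3}\prod_i(1-2y\cos t_i+y^2),
  \end{equation}
  which has no zeros in the open unit disc. This gives the extension.

  Now place on every edge the matrix
  \begin{equation}
    Q:=\frac16\begin{pmatrix}5+y&\sqrt5(1-y)\\\sqrt5(1-y)&1+5y\end{pmatrix}
    =\frac{5+y}{6}\left[\begin{pmatrix}1&b\\b&b^2\end{pmatrix}+\begin{pmatrix}0&0\\0&w\end{pmatrix}\right],
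  \end{equation}
  where $b:=\sqrt5(1-y)/(5+y)$ and $w:=36y/(5+y)^2$.
  It has orthogonal eigenvectors $(\sqrt5,1)$ and $(1,-\sqrt5)$ with eigenvalues $1$ and $y$, so it is a contraction.
  Expand $Z(Q)$ according to the two summands in the bracket.
  The edges taking the second summand form a matching, and each unmatched vertex has six choices, each of weight $b$.
  Therefore,
  \begin{align*}
    Z(Q)&=\Big(\frac{5+y}6\Big)^{3s^3}\sum_km_kw^k(6b)^{s^3-2k}\\
    &=\Big(\frac{5+y}6\Big)^{2s^3}\prod_i\big(5(1-y)^2+\xi_iy\big)&&\text{by~\eqref{eqn: HL}}\\
    &=e^{s^3(\beta+\Delta_s(y))}&&\text{by~\eqref{eqn: product}}.
  \end{align*}
  Proposition~\ref{prop: RP} finishes the proof.
\end{proof}

It is known that periodic and free boundary conditions give the same entropy; see Friedland--Peled~\cite{fp}.
We need one direction, which we prove in Appendix~\ref{appx: torus}.

\begin{lemma}
  \label{lem: torus}
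  For even $s\ge4$, $s^{-3}\log\pmatch{\B_s}\le\ell_3+(3\log2)/s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm: lower family}]
  The coefficient of $y^k$ in $y^j(1-y)^{-2j}$ is $\binom{k+j-1}{2j-1}$.
  Comparing~\eqref{eqn: Delta} with~\eqref{eqn: nu}, we see that, for large $s$, the coefficient of $y^k$ in $\Delta_s$ is $\nu_k/(k5^k)$ for all $1\le k<K$.
  Also, $\Delta_s(0)=0$.
  The function
  \begin{equation}
    F(t):=\frac1{R_0}\Big|\sum_{j=1}^Kv_je^{ijt}\Big|^2=1+2\sum_{k=1}^{K-1}\frac{R_k}{R_0}\cos kt
  \end{equation}
  is nonnegative and has mean $1$.
  For $0<r<1$, Lemmas~\ref{lem: disc} and~\ref{lem: torus} thus give
  \begin{equation}
    \beta+\sum_{k=1}^{K-1}\frac{R_k}{R_0}\,\frac{\nu_k}{k5^k}\,r^k
    =\beta+\frac1{2\pi}\int_0^{2\pi}F(t)\operatorname{Re}\Delta_s(re^{it})\,dt
    \le\ell_3+\frac{3\log2}s.
  \end{equation}
  Let $r\to1$ and $s\to\infty$.
\end{proof}

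\section{Results}

\begin{proof}[Proof of Theorem~\ref{thm: upper}]
  Inside $\theta$, we use the bound $\ell_3\le0.452130$ from~\cite{he}.
  In both profiles below, $a_{3,r}=1/6$ and $b_{3,r}=1/3$ for all $r$, and this last step has entropy $3n\varphi(1/6)=n\beta$.

  For general $n$, set
  \[
    a_{0,r}\ (0\le r\le n-2),\quad b_{0,n-1},\quad b_{1,r}\ (1\le r\le n-2),\quad b_{2,r}\ (1\le r\le n-1),\quad a_{2,n-1}
  \]
  equal to $1/2$, and set the remaining entries with $h\le2$ equal to $0$.
  Then~\eqref{eqn: profile} holds.
  Since $\varphi\ge0$ on $[0,1/2]$, we have $\sigma\ge n\beta$, whence $\theta\ge2ne^{-3.44mn}$.
  Using $\log(1+x)\ge x/2$ for $0\le x\le1$, we find
  \[
    \frac{\log(1+\theta)}{12mn}\ge\frac{e^{-3.44mn}}{12m}\ge e^{-5mn}.
  \]

  For $m=n=5$, use the profile in Table~\ref{tab: profile}.
  Its entropy is $\sigma>6.549$, so
  \[
    \theta>10\exp(65.49-17.33-90.43)>4\cdot10^{-18}.
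  \]
  Hence $\log(1+\theta)/300>10^{-20}$.
  In both cases, Theorem~\ref{thm: upper family} gives the claim.
\end{proof}

\begin{table}[ht]
  \centering
  \begin{tabular}{cccc}
    \toprule
    $h$ & $20\,(a_{h,0},\dots,a_{h,4})$ & $20\,(b_{h,0},\dots,b_{h,4})$ & Contribution to $\sigma$\\
    \midrule
    0 & $(10,7,6,5,0)$ & $(0,3,4,5,10)$ & $1.3927$\\
    1 & $(0,2,2,2,0)$ & $(0,5,7,7,5)$ & $1.5639$\\
    2 & $(0,5,6,7,10)$ & $(0,10,5,4,3)$ & $1.3927$\\
    3 & all $10/3$ & all $20/3$ & $2.2003$\\
    \bottomrule
  \end{tabular}
  \caption{A profile for $n=5$. The last column is rounded downward.}
  \label{tab: profile}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
  Butera--Pernici~\cite[Table~I]{bp} computed $d_1,\dots,d_{24}$ exactly.
  Table~\ref{tab: series} lists these integers, together with the $\nu_k$ obtained from~\eqref{eqn: nu}.
  Apply Theorem~\ref{thm: lower family} with $K=25$ and $v_i=100+i(26-i)$, for which $R_0=1231045$.
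  The last column of the table sums to $7175.6$, so
  \[
    \ell_3\ge0.4400758+0.0071756>0.44725.\qedhere
  \]
\end{proof}

\begin{table}[ht]
  \centering
  \small
  \begin{tabular}{rrrrr}
    \toprule
    $k$ & $(-1)^{k-1}d_k$ & $\nu_k$ & $R_k$ & $10^6R_k\nu_k/(R_0k5^k)$\\
    \midrule
    1 & 3 & $0$ & & $0$\\
    2 & 33 & $0$ & & $0$\\
    3 & 438 & $0$ & & $0$\\
    4 & 6381 & $12$ & 1104971 & $4308.4$\\
    5 & 98298 & $0$ & & $0$\\
    6 & 1571646 & $132$ & 998146 & $1141.6$\\
    7 & 25804572 & $504$ & 937416 & $701.7$\\
    8 & 432195261 & $-228$ & 873137 & $-51.8$\\
    9 & 7351521882 & $18144$ & 806272 & $676.0$\\
    10 & 126601633818 & $-36120$ & 737752 & $-221.7$\\
    11 & 2202345302028 & $429000$ & 668472 & $433.7$\\
    12 & 38634960958878 & $-703920$ & 599287 & $-117.0$\\
    13 & 682589371293612 & $6888024$ & 531008 & $187.2$\\
    14 & 12133302712160964 & $-288036$ & 464398 & $-1.3$\\
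    15 & 216812614019536368 & $49469520$ & 400168 & $35.1$\\
    16 & 3892138971898300893 & $446330460$ & 338973 & $50.3$\\
    17 & 70154203323444808578 & $-1029286080$ & 281408 & $-18.2$\\
    18 & 1269064065215177023170 & $17136545568$ & 228004 & $46.2$\\
    19 & 23030962300401009234828 & $-43531011720$ & 179224 & $-17.5$\\
    20 & 419178020538794595807786 & $383941987812$ & 135459 & $22.1$\\
    21 & 7649309116068955304095452 & $-612651235056$ & 97024 & $-4.9$\\
    22 & 139919791900565246008916796 & $4955579017092$ & 64154 & $4.9$\\
    23 & 2564949986696274806668222464 & $8460193482336$ & 37000 & $0.9$\\
    24 & 47113178583259985664916986702 & $-8870849023344$ & 15625 & $-0.1$\\
    \bottomrule
  \end{tabular}
  \caption{Data for Theorem~\ref{thm: lower}. The second column is taken from~\cite{bp}, $R_k$ is omitted where $\nu_k=0$, and the last column is rounded downward.}
  \label{tab: series}
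\end{table}

If the estimate of~\cite{vvv} is accurate, then $u_{5,5}-\ell_3$ is about $2\cdot10^{-3}$.
We have not been able to prove a gain of that order.
Our argument counts only one shape of winding cycle, and Lemma~\ref{lem: slab} treats the boundary of a slab as if it were as strongly correlated as stability allows, at a cost exponential in $mn$.
Removing this cost appears to require information on the Perron vector or the spectral gap of $T_{m,n}$.

\appendix

\section{Proof of Lemma~\ref{lem: torus}}
\label{appx: torus}

View $\B_s$ as a cube of side $s$ with $3s^2$ wrap-around edges.
By the pigeonhole principle, some $P\ge2^{-3s^2}\pmatch{\B_s}$ perfect matchings use the same set of wrap-around edges.
Regard each such edge as two dimers protruding from opposite faces of the cube.

For even $k$, fill a cube of side $ks$ with $k^3$ small cubes, neighboring ones being mirror images of each other.
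Protruding dimers agree across all interior faces, so the $P$ matchings may be chosen independently in the small cubes.
This yields $P^{k^3}$ coverings of the large cube, all with the same dimers protruding from its six faces.
Divide each of these faces into parallel segments of $2s$ sites, each spanning two neighboring small cubes.
In every segment, the protruding dimers are symmetric about the midpoint.

Attach to each face a block of thickness $2s$, and fill it in $s$ stages of two layers each.
At each stage, in every segment that still has incoming dimers, take the innermost mirror pair, at positions $i<j$.
The difference $j-i$ is odd.
We may therefore match along the segment the sites strictly between $i$ and $j$ in the first layer, and the sites from $i$ to $j$ in the second.
At any other position with no incoming dimer, match the two layers to each other.
At any other position with an incoming dimer, let a new dimer protrude from the second layer into the next stage.
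A segment starts with at most $s$ pairs and loses one per stage until none is left, so nothing protrudes at the end.

What remains of the surrounding cube of side $(k+4)s$ is a union of boxes with even sides, which can be tiled.
Hence
\[
  f\big((k+4)s,(k+4)s,(k+4)s\big)\ge P^{k^3}.
\]
Letting $k\to\infty$ gives $\ell_3\ge s^{-3}\log P\ge s^{-3}\log\pmatch{\B_s}-(3\log2)/s$. \qed

\end{document}
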